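\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\Pcal{\mathcal{P}}

\title[Darboux charts by Pfaff's reduction]
{Darboux charts around holomorphic Legendrian curves by Pfaff's reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{complex contact manifold, Darboux chart, Legendrian curve,
Liouville vector field}
\subjclass[2020]{53D10; 32E30, 32H02}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alarc\'on and Forstneri\v c that a
holomorphic contact structure is standard near every immersed noncompact
Legendrian curve. One Reeb flow and one Liouville flow lower the dimension by
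two, and in dimension three a single integration finishes the argument. Neither
a preliminary normal form along the curve nor Moser's method is needed. We also
give direct proofs of their two applications of this theorem, the approximation
by embedded and by complete Legendrian curves.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $X$ be a complex manifold of dimension $2n+1\ge 3$. A \emph{contact form} on
$X$ is a holomorphic $1$-form $\beta$ such that $\beta\wedge(d\beta)^n$ has no
zeros. If $\xi\subset TX$ is a subbundle which is locally the kernel of a
contact form, then $(X,\xi)$ is a \emph{complex contact manifold}. A holomorphic
map from a Riemann surface to $X$ will be called \emph{Legendrian}, whatever the
value of $n$, if it is tangent to $\xi$.

Darboux's theorem \cite{Darboux} gives a model for $\xi$ near a point. Alarc\'on
and Forstneri\v c \cite[Theorem 1.1]{AF} showed that there is also a model near
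an entire noncompact Legendrian curve. Our main purpose is to give a simpler
proof of their theorem; this is done in Section \ref{sec:normal}.

\begin{theorem}\label{th:normal}
Let $f\colon R\to X$ be a holomorphic Legendrian immersion of an open Riemann
surface into a complex contact manifold $(X,\xi)$ of dimension $2n+1\ge3$, and
let $\theta$ be a holomorphic $1$-form without zeros on $R$. Then $f$ extends to
a holomorphic immersion $F\colon\Omega\to X$ of a neighborhood $\Omega$ of
$R=R\times\{0\}$ in $R\times\C^{2n}$ such that $F^*\xi$ is the kernel of
\begin{equation}\label{eq:normal}
  \alpha_n=dz-y_1\theta-\sum_{i=2}^n y_i\,dx_i .
\end{equation}
Here $x_2,\dots,x_n,y_1,\dots,y_n,z$ are the coordinates of $\C^{2n}$. If $f$ is
an embedding, then $F$ can be chosen to be an embedding.
\end{theorem}

The earlier proofs known to us have two stages. The contact form is first made
to agree with the model infinitesimally along the curve, and the error is then
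removed by Moser's deformation method \cite{Moser}. In \cite[Sec.~2]{AF} the
first stage is a term by term normalization of a Taylor expansion (see also
\cite[Lemma 4.1]{F22}), and the second requires solving a family of first order
partial differential equations. The more economical scheme of smooth contact
geometry \cite[Theorem 2.5.8]{Geiges} matches the conformal symplectic normal
bundles and then applies Gray's stability argument; a holomorphic version of
that neighborhood theorem is given in \cite[Sec.~5]{AF}. In Meinrenken's
treatment of the symplectic analogue \cite{Meinrenken}, the deformation enters
through a linearization theorem for vector fields.

Our proof omits both stages, and it does not assume the local Darboux theorem.
The flows of two time-independent vector fields write a contact form as
$ds+e^t\beta'$, where $\beta'$ is a contact form on a submanifold of codimension
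two that still contains the curve. Since $ds+e^t\alpha_{n-1}$ is $\alpha_n$ in
other coordinates, induction applies.

Removing one variable at a time along a flow is the classical local approach to
Pfaff's problem; see Darboux \cite{Darboux} and Janet \cite{Janet}. The two flow
computations are the familiar descriptions of a contactization and of a
symplectization. What we add is the choice \eqref{eq:tilt} of a hypersurface,
which lets the reduction run along the whole curve at once.

Two approximation theorems are derived from Theorem \ref{th:normal} in
\cite[Theorems 1.2 and 1.3]{AF}. Their proofs can be shortened as well.

\begin{theorem}\label{th:embedded}
Let $f\colon R\to X$ be as in Theorem \ref{th:normal} and let $U\Subset R$. Then
$f|_U$ is a uniform limit of holomorphic Legendrian embeddings $U\to X$.
\end{theorem}

We prove this in Section \ref{sec:local} by transversality, as in \cite{AF}.
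However, we perturb the curve only by $1$-jets of functions, so there are no
periods to control.

By a \emph{compact bordered Riemann surface} we mean a compact connected domain
$M$ with smooth boundary $bM$ in an open Riemann surface. Holomorphic maps on
$M$ are understood to be holomorphic near $M$. An immersion into $X$ is
\emph{complete} if it pulls back a Riemannian metric of $X$ to a complete
metric. When its image is relatively compact, the choice of metric is
immaterial.

\begin{theorem}\label{th:complete}
Let $f_0\colon M\to X$ be a holomorphic Legendrian immersion of a compact
bordered Riemann surface into a complex contact manifold. Then $f_0$ is a
uniform limit of topological embeddings $M\to X$ whose restrictions to
$\mathring M=M\setminus bM$ are complete holomorphic Legendrian embeddings.
\end{theorem}

The proof in \cite{AF} invokes a lemma of Alarc\'on, Forstneri\v c and L\'opez
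\cite[Lemma 6.5]{AFL} which rests on the Riemann--Hilbert method; see
\cite{AF26} for a recent account of that method. In Section \ref{sec:complete}
we instead compose one polynomial Legendrian disc with a high power of an
Ahlfors function. The disc comes from a recursion of Rudin--Shapiro type
\cite{Rudin}; a close variant appears in \cite{KW}. Lacunary series were used to
produce complete bounded complex curves by Jones \cite{Jones}, and the idea of
gaining length by pushing orthogonally to the position vector is due to
Nadirashvili \cite{Nadirashvili}.

The results of \cite[Sec.~5]{AF} on isotropic submanifolds of higher dimension
are not considered here.

\section{The normal form along a Legendrian curve}\label{sec:normal}

In this section all maps, bundles, sections and forms are holomorphic. We use
two standard facts about an open Riemann surface $R$.
\begin{itemize}
\item[(A)] Every vector bundle on $R$ is trivial, and each of its subbundles has
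a complement \cite[Theorem 5.3.1 and Corollary 2.4.5]{Fbook}.
\item[(B)] If $R$ is a closed submanifold of a complex manifold $W$, then every
section over $R$ of a vector bundle on $W$ extends to a neighborhood of $R$.
This is Cartan's Theorem B applied on a Stein neighborhood of $R$, which exists
by Siu's theorem \cite{Siu}.
\end{itemize}
A \emph{tube} is an open neighborhood of $R=R\times\{0\}$ in some
$R\times\C^k$. Tubes will be shrunk without comment. We begin with a known form
of the tubular neighborhood theorem (cf.\ \cite[Sec.~3.3]{Fbook}) and recall its
proof.

\begin{lemma}\label{lem:tube}
Let $f\colon R\to W$ be an immersion and let $E\subset f^*TW$ be a subbundle
containing $df(TR)$. Then $f$ extends to an immersion $g\colon S\to W$ of a tube
such that $dg(TS|_R)=E$.
\end{lemma}

\begin{proof}
By (A), $df(TR)$ has a complement in $E$ with a frame $v_1,\dots,v_k$. By (B),
each $v_j$ extends from the graph of $f$ in $R\times W$ to a nearby vector field
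tangent to the fibres $\{u\}\times W$. Let $\phi^j_t$ be its flow. Take for
$g(u,t_1,\dots,t_k)$ the $W$-component of
$\phi^1_{t_1}\circ\dots\circ\phi^k_{t_k}(u,f(u))$.
\end{proof}

When $E$ has corank one we call $g$ a \emph{hypersurface through $R$}. By (A)
and the lemma, a vector field whose value at each point of the curve lies
outside the tangent line of the curve is transverse to some hypersurface
through $R$.

\begin{proof}[Proof of Theorem \ref{th:normal}]
Leaving injectivity to the end, we apply Lemma \ref{lem:tube} with $E=f^*TX$ and
so assume that $X$ is a tube and $f$ is the inclusion. By (A) and (B), the line
bundle of covectors annihilating $\xi$ has a section $\beta$ without zeros near
$R$. We prove the following statement by induction on $n$.
\begin{itemize}
\item[$(*)$] \emph{If $\beta$ is a contact form on a tube
$X\subset R\times\C^{2n}$ and $\beta$ vanishes on $TR$, then there is a map $F$
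from a tube in $R\times\C^{2n}$ to $X$ such that $F|_R=\mathrm{Id}$ and
$F^*\beta=\alpha_n$.}
\end{itemize}
Such $F$ is an immersion, since it pulls back $\beta\wedge(d\beta)^n$ to a
volume form.

Let $\Theta$ be the Reeb field of $\beta$, defined by $\beta(\Theta)=1$ and
$i_\Theta d\beta=0$. By Cartan's formula, its flow $\phi_s$ preserves $\beta$.
Let $g\colon S\to X$ be any hypersurface through $R$ transverse to $\Theta$, and
put $\gamma=g^*\beta$. Then
\begin{equation}\label{eq:reeb}
  (p,s)\mapsto\phi_s(g(p))\quad\text{pulls back $\beta$ to}\quad ds+\gamma .
\end{equation}
The form $\gamma$ vanishes on $TR$, and $d\gamma$ is nondegenerate because
$\Theta$ spans the kernel of $d\beta$.

\smallskip
\noindent\emph{The case $n=1$.}
Such $S$ exists since $\beta(\Theta)=1$ and $\beta(TR)=0$. In the variables
$(u,w)\in S\subset R\times\C$ we have $\gamma=a\theta+b\,dw$ with $a|_R=0$.
Setting $B(u,w)=\int_0^w b(u,t)\,dt$, we get
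\[
  \gamma=dB-y\theta
\]
for some function $y$, and $B=y=0$ on $R$. As $d\gamma=-dy\wedge\theta$ has no
zeros, neither has $\partial y/\partial w$. We may therefore replace the fibre
coordinates $(w,s)$ near $R$ by $y$ and $z=s+B$. Then $ds+\gamma=dz-y\theta$, as
required.

\smallskip
\noindent\emph{The inductive step.}
Let $n\ge2$. The vectors $v\in\xi|_R$ with $d\beta(v,TR)=0$ form a bundle of
rank $2n-1>1$ which contains $TR$. By (A) it has a section $v$ that lies nowhere
in $TR$. Put
\begin{equation}\label{eq:tilt}
  E=\ker(\beta-i_v d\beta)\subset TX|_R .
\end{equation}
The form $\beta-i_vd\beta$ vanishes on $TR$ and on $v$, and it equals $1$ on
$\Theta$. Hence Lemma \ref{lem:tube} lets us choose the hypersurface in
\eqref{eq:reeb} with $dg(TS|_R)=E$.

Let $V$ be the Liouville field on $S$, defined by $i_Vd\gamma=\gamma$. Since $v$
lies in $E$ and $i_vd\beta=\beta$ on $E$, we have $dg(V)=v$ along $R$. Thus $V$
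is transverse to some hypersurface $g'\colon X'\to S$ through $R$. The form
$(g')^*\gamma$ vanishes on $TR$, and it is a contact form because
\[
  n\,\gamma\wedge(d\gamma)^{n-1}=i_V(d\gamma)^n .
\]
By the inductive hypothesis we can reparametrize $g'$ so that
$(g')^*\gamma=\alpha_{n-1}$. Now $\gamma(V)=0$, and hence $L_V\gamma=\gamma$.
If $\psi_t$ is the flow of $V$, it follows that
\begin{equation}\label{eq:liouville}
  (p,t)\mapsto\psi_t(g'(p))\quad\text{pulls back $\gamma$ to}\quad
  e^t\alpha_{n-1} .
\end{equation}
Write $\alpha_{n-1}=dz'-y_1'\theta-\sum_{i=2}^{n-1}y_i'\,dx_i$. Together,
\eqref{eq:reeb} and \eqref{eq:liouville} pull back $\beta$ to
\[
  ds+e^t\alpha_{n-1}
  =d(s+e^tz')-e^ty_1'\,\theta-\sum_{i=2}^{n-1}e^ty_i'\,dx_i-e^tz'\,dt .
\]
This becomes $\alpha_n$ under the substitution
\[
  z=s+e^tz',\qquad x_n=t,\qquad y_n=e^tz',\qquad y_i=e^ty_i'\quad(i<n),
\]
which is an automorphism of $\C^{2n}$ fixing the origin. This proves $(*)$.

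\smallskip
\noindent\emph{Injectivity.}
Return to the original $X$ and suppose that $f$ is an embedding. The usual
shrinking argument applies. Fix a distance function $d$ on $X$. For $a\in R$,
the sets $B(a,r)=\{(u,\zeta): d(f(u),f(a))+|\zeta|<r\}$ form a neighborhood
basis of $a$ in $R\times\C^{2n}$, so $F$ is defined and injective on some
$B(a,3r_a)$. Let $\Omega$ be the union of the open sets
$U_a=\{p\in B(a,r_a): d(F(p),f(a))<r_a\}$. If $p\in U_a$, $q\in U_b$,
$r_b\le r_a$ and $F(p)=F(q)$, then $d(f(a),f(b))<2r_a$. Hence
$q\in B(a,3r_a)$, and so $p=q$.
\end{proof}

\begin{remark}
If $\xi$ is defined by a given contact form $\beta$ on $X$, the proof yields
$F^*\beta=\alpha_n$, with no conformal factor. Note also why the hypersurface is
tilted in \eqref{eq:tilt}: with the customary choice $E=\xi|_R$, the field $V$
would vanish along the curve and its flow would supply no coordinate.
\end{remark}

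\section{General position near a Legendrian curve}\label{sec:local}

Choose a form $\theta$ without zeros, which is possible by (A), and restrict the
chart of Theorem \ref{th:normal} to $\{x_i=y_i=0,\ i\ge2\}$. We obtain a tube
$Y\subset R\times\C^2$ and a holomorphic immersion
\begin{equation}\label{eq:chart}
  F\colon Y\to X,\qquad F|_R=f,
\end{equation}
which takes integral curves of $dz-y\theta=0$ to Legendrian curves. As noted in
\cite[Sec.~1]{AF}, each holomorphic function $g$ on $R$ determines such an
integral curve, namely
\[
  j_g(u)=\bigl(u,\,(dg/\theta)(u),\,g(u)\bigr).
\]

\begin{proof}[Proof of Theorem \ref{th:embedded}]
Embed the Stein manifold $R$ in some $\C^m$, and let $\Pcal$ be the space of
polynomials of degree at most $3$ on $\C^m$. The $1$-jets of an element of
$\Pcal$ can be prescribed at any two points $u\ne u'$. Indeed, if $\ell$ is
affine with $\ell(u)=1$ and $\ell(u')=0$, then the products of $\ell^2$ with
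affine functions have zero $1$-jet at $u'$ and arbitrary $1$-jet at $u$.

Choose an open set $U'$ with $U\Subset U'\Subset R$ and a ball $B\subset\Pcal$
about $0$ such that $j_g(U')\subset Y$ for all $g\in B$. By the interpolation
property,
\[
  J(u,u',g)=\bigl(j_g(u),j_g(u')\bigr)\in Y\times Y,
  \qquad u,u'\in U',\ u\ne u',\ g\in B,
\]
is a submersion. The analytic set
$\Sigma=\{(p,p')\in Y\times Y:F(p)=F(p')\}$ projects to $Y$ with discrete
fibres, so it has codimension at least $3$. Therefore
$\dim J^{-1}(\Sigma)\le\dim\Pcal-1$, and the projection of $J^{-1}(\Sigma)$ to
$B$ has measure zero. For $g$ outside this projection, $F\circ j_g$ is an
injective Legendrian immersion of $U'$, and hence an embedding of $\overline U$.
It tends to $f$ uniformly on $\overline U$ as $g\to0$.
\end{proof}

\section{Proof of Theorem \ref{th:complete}}\label{sec:complete}

Fix a complete Riemannian metric on $X$, a Riemannian metric on $M$, and a point
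$u_0\in\mathring M$. For a smooth map $f$ from $M$ to a Riemannian manifold, let
$\rho(f)$ be the infimum of the lengths of the $f$-images of paths from $u_0$ to
$bM$. As in \cite{ADFL,AF}, it suffices to prove the following lemma.

\begin{lemma}\label{lem:long}
Every holomorphic Legendrian immersion $f_0\colon M\to X$ is the uniform limit
of a sequence of holomorphic Legendrian embeddings $M\to X$ along which $\rho$
tends to infinity.
\end{lemma}

Indeed, given $\delta_0>0$, use the lemma to choose successively holomorphic
Legendrian embeddings $f_j$ and numbers $0<\delta_j<\delta_{j-1}/2$ such that
$\rho(f_j)>j$ and $f_j$ is $\delta_{j-1}/2$-close to $f_{j-1}$. The number
$\delta_j$ is selected after $f_j$, as follows. Take a compact neighborhood
$K_j\subset\mathring M$ of $u_0$, containing all points at distance at least
$1/j$ from $bM$, so large that the $f_j$-image of every path from $u_0$ to
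$bK_j$ is longer than $j$. By compactness and the Cauchy estimates, if
$\delta_j$ is small enough, then every map $f\colon M\to X$ which is holomorphic
on $\mathring M$ and $\delta_j$-close to $f_j$ has two properties: it separates
points at distance at least $1/j$, and $|df(v)|\ge\frac12|df_j(v)|$ for all
$v\in TM|_{K_j}$.

The limit $f=\lim f_j$ is $\delta_j$-close to $f_j$ for every $j\ge0$. It is
therefore continuous and injective on $M$, and a holomorphic Legendrian
immersion on $\mathring M$. A divergent path in $\mathring M$ starting at $u_0$
has an image of length at least $j/2$ for every $j$, so $f|_{\mathring M}$ is
complete. Thus Lemma \ref{lem:long} implies Theorem \ref{th:complete}.

To prove the lemma we first construct a small Legendrian disc of large intrinsic
radius. Let $\D$ be the unit disc. For a polynomial map $G\colon\C\to\C^2$ put
\[
  I^-(G)=\int_{1/2}^1\min_{|\zeta|=t}|G'(\zeta)|\,dt,\qquad
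  I^+(G)=\int_0^1\max_{|\zeta|=t}|G'(\zeta)|\,dt .
\]

\begin{lemma}\label{lem:disc}
For every $\epsilon>0$ there are polynomials $p,q,r$, vanishing at $0$ and of
modulus less than $\epsilon$ on $\overline\D$, such that $r'=qp'$, $q'(0)\ne0$,
and $G=(p,q)$ is an immersion with $I^-(G)>1/\epsilon$.
\end{lemma}

\begin{proof}
We construct polynomial maps $G_k(\zeta)=(\zeta,0)+O(\zeta^2)$ such that
\[
  |G_k|^2=k\ \text{ on } b\D,\qquad I^-(G_k)\ge k/2,\qquad I^+(G_k)\le 2k .
\]
Start with $G_1(\zeta)=(\zeta,0)$. Given $G_k=(P,Q)$, let $v$ be the
$\C^2$-valued Laurent polynomial which equals
$k^{-1/2}(-\overline Q,\overline P)$ on $b\D$, and set
\[
  G_{k+1}=G_k+\zeta^Nv
\]
with $N$ large. On $b\D$, $v$ is a unit vector orthogonal to $G_k$, so
$|G_{k+1}|^2=k+1$ there. For $t=|\zeta|\in[1/2,1]$ we have $|v|=1+O(1-t)$ and
$Nt^{N-1}(1-t)\le1$. Hence
\[
  |G_{k+1}'(\zeta)|=Nt^{N-1}+O(1),\quad\text{uniformly in $N$.}
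\]
For $1/2<\tau<1$, the interval $[\tau,1]$ thus contributes $1-\tau^N+O(1-\tau)$
to $I^\pm(G_{k+1})$. On $\{|\zeta|\le\tau\}$ we have $G_{k+1}'\to G_k'$
uniformly as $N\to\infty$. Since $\tau$ is arbitrary,
$I^\pm(G_{k+1})\to I^\pm(G_k)+1$, and any large $N$ completes the induction.

Now let $G=(p,q)=k^{-4/5}G_k$ and $r(\zeta)=\int_0^\zeta q\,dp$. Then
$I^-(G)\ge k^{1/5}/2$. On $\overline\D$, the maximum principle and integration
along radii give
\[
  |G|\le k^{-3/10},\qquad |r|\le k^{-3/10}I^+(G)\le 2k^{-1/10}.
\]
So the required inequalities hold for large $k$. Finally, add to $q$ a small
multiple of $\zeta$ such that $q'$ vanishes neither at $0$ nor at the finitely
many zeros of $p'$, and change $r$ accordingly.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:long}]
We may assume that $f_0$ is a Legendrian immersion of an open Riemann surface
$R$ which deformation retracts onto $M$. We shall use three classical theorems.
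\begin{itemize}
\item[(i)] There is a proper holomorphic map $h\colon\mathring M\to\D$
\cite{Ahlfors}. Boundary regularity and Hopf's lemma for the harmonic function
$\log|h|$ near $bM$ show that $h$ is smooth on $M$, with $|h|=1$ and $dh\ne0$ on
$bM$.
\item[(ii)] If $C_1,\dots,C_l\subset\mathring M$ is a homology basis of $R$,
there are holomorphic $1$-forms $\sigma_1,\dots,\sigma_l$ on $R$ with
$\int_{C_j}\sigma_k=\delta_{jk}$ (Behnke and Stein; see \cite[\S28]{Forster}).
\item[(iii)] A function of class $C^1$ on $M$ which is holomorphic on
$\mathring M$ is a $C^1(M)$-limit of functions holomorphic near $M$
\cite[Theorem 16]{FFW}.
\end{itemize}

Give $R\times\C^2$ the metric $|\theta|^2+|dy|^2+|dz|^2$. For each small
$\epsilon>0$ we shall find a holomorphic immersion
$g=(\varphi,y,z)\colon M\to R\times\C^2$ such that
\begin{equation}\label{eq:goal}
  dz=y\,\varphi^*\theta,\qquad
  \sup_{u\in M}\operatorname{dist}\bigl(g(u),(u,0,0)\bigr)<3\epsilon,\qquad
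  \rho(g)>\frac1{2\epsilon}.
\end{equation}
This suffices. The immersion $F$ in \eqref{eq:chart} associated with $f_0$
distorts lengths by a bounded factor near $M$, so $F\circ g\to f_0$ and
$\rho(F\circ g)\to\infty$ as $\epsilon\to0$. Theorem \ref{th:embedded}, applied
on a neighborhood of $M$, then gives Legendrian embeddings that are $C^1$-close
to $F\circ g$ on $M$.

\smallskip
\noindent\emph{Definition of $g$.}
Take $p,q,r$ from Lemma \ref{lem:disc} and put $w=h^N$. Let $\chi_t$ be the flow
of the vector field $T$ on $R$ with $\theta(T)=1$. This flow preserves $\theta$,
and it is defined near $M$ for $|t|\le\epsilon$ if $\epsilon$ is small. Set
\[
  \varphi(u)=\chi_{p(w(u))}(u),\qquad\text{so that}\qquad
  \varphi^*\theta=\theta+p'(w)\,dw .
\]
Let $\sigma=\sum_jc_j\sigma_j$, where $c_j=\int_{C_j}q(w)\theta$. Since
$\varphi$ is homotopic to the inclusion, the form
$\eta=q(w)\theta-\varphi^*\sigma$ has zero periods. Define
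\[
  \kappa=(\sigma/\theta)\circ\varphi,\qquad y=q(w)-\kappa,\qquad
  z(u)=r(w(u))+\int_{u_0}^u\eta .
\]
Then $dz=q(w)\varphi^*\theta-\varphi^*\sigma=y\,\varphi^*\theta$.

\smallskip
\noindent\emph{Size.}
Let $N\to\infty$. Since $q(0)=0$ and $|h|<1$ on the curves $C_j$, the numbers
$c_j$ decay exponentially, whereas $d\varphi=O(N)$. Hence $\kappa$, $d\kappa$
and $\varphi^*\sigma$ tend to zero uniformly on $M$. The forms $\eta$ are thus
uniformly bounded on $M$ and tend to zero locally uniformly on $\mathring M$. By
equicontinuity, $\int_{u_0}^u\eta\to0$ uniformly on $M$. For large $N$ we
therefore have $|y|,|z|<\epsilon$. As $\varphi$ moves points by less than
$\epsilon$, the second condition in \eqref{eq:goal} holds.

\smallskip
\noindent\emph{Immersivity and length.}
We have
\begin{equation}\label{eq:dg}
  (\varphi^*\theta,\,dy)=G'(w)\,dw+(\theta,\,-d\kappa).
\end{equation}
Choose $0<\tau<1/2$ such that $q'$ has no zeros in $\{|\zeta|\le\tau\}$. If
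\eqref{eq:dg} vanished at a point where $|w|\le\tau$, we would have
$\theta=-(p'/q')(w)\,d\kappa$ there, which is impossible for large $N$. The set
$\{|w|\ge\tau\}$ shrinks to $bM$ as $N\to\infty$. By (i), on this set
$|dw|=N|w|\,|dh/h|\ge cN|\theta|$ for large $N$, with $c>0$ independent of $N$.
Since $G'$ has no zeros, \eqref{eq:dg} gives for large $N$
\[
  |dg|\ge\tfrac12|G'(w)|\,|dw|>0\quad\text{on }\{|w|\ge\tau\}.
\]
Thus $g$ is an immersion. Along any path from $u_0$ to $bM$, the function $|w|$
runs through the whole interval $[1/2,1]$ when $N$ is large. Consequently
$\rho(g)\ge\frac12I^-(G)>1/(2\epsilon)$.

So far $g$ is smooth on $M$ and holomorphic on $\mathring M$. Fix $N$ and use
(iii) to replace $w$ by a $C^1(M)$-close function which is holomorphic near $M$.
The same formulas then define a solution of $dz=y\,\varphi^*\theta$ which is
holomorphic near $M$ and $C^1(M)$-close to $g$. It is still an immersion and
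still satisfies \eqref{eq:goal}.
\end{proof}

\end{document}
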